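\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\shift}{\mathrm{shift}}
\newcommand{\untangling}{\textsc{Untangling}}

\title{Untangling Polygons is $\exists\mathbb{R}$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{shifting number} $\shift(\delta_G)$ of a straight-line drawing $\delta_G$ of a planar graph $G$ is the least number of vertices that must be moved to make the drawing crossing-free. We prove that deciding whether $\shift(\delta_G)\le K$ is complete for the existential theory of the reals already when $G$ is a cycle, that is, when a self-intersecting polygon is to be made simple. This answers two questions raised by Goaoc, Kratochv\'il, Okamoto, Shin and Wolff in 2007: the problem is hard for cycles, and it is not in \NP{} unless $\NP=\ER$. An optimal untangling of an $n$-gon may need coordinates with $2^{n^{\Omega(1)}}$ bits. We also prove that approximating the shifting number within a factor of $n^{1-\varepsilon}$ is \ER-hard, even for drawings of forests with exactly one crossing. In contrast, both cycles and drawings with one crossing can be untangled optimally in polynomial time when all vertices have to stay on a circle.
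\end{abstract}

\section{Introduction}

A straight-line drawing of a graph is determined by the positions of its vertices, so the most direct way to remove its crossings is to move some of them. By F\'ary's theorem this can be done whenever the graph is planar. The task of \emph{untangling} is to do it while moving as few vertices as possible. It goes back to Watanabe, who posed it in 1998 for polygons, that is, for drawings of cycles; see~\cite{PT}. It also arises when a drawing is maintained under updates: a new edge may create crossings, and one would like to remove them while leaving most of the picture unchanged.

In this paper, we determine the computational complexity of untangling. The problem has a combinatorial part, choosing the vertices to move, and a geometric part, choosing where they go. We show that the geometric part is as hard as solving arbitrary systems of polynomial inequalities over the reals. This is so for polygons, and it is so for the repair of a single crossing in a forest.

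\paragraph*{Related Work.}
Much of the literature concerns the number of vertices that can always be kept fixed. For polygons, the worst case lies between $\Omega(n^{2/3})$~\cite{Cibulka} and $O((n\log n)^{2/3})$~\cite{PT}. For planar graphs it lies between $\Omega(n^{1/4})$~\cite{Bose} and $O(n^{0.4948})$~\cite{Cano}; see the survey~\cite{DM}.

Goaoc et al.~\cite{Goaoc} and Verbitsky~\cite{Verbitsky} proved that minimizing the number of moves is \NP-hard. Goaoc et al.\ also placed the problem in $\mathsf{PSPACE}$ and showed that an $n^{1-\varepsilon}$-approximation is \NP-hard for general planar graphs. In~\cite[Section~6]{GoaocGD} they asked whether the problem is hard for special classes such as cycles, and whether it belongs to \NP. To our knowledge both questions have remained open.

Bhore, Li, N\"ollenburg, Rutter and Wu~\cite{Bhore} introduced the circular variant, in which the graph is outerplanar and the vertices lie on a circle before and after the moves. They showed that it is \NP-complete. They also identified two easy cases. For cycles it is a longest monotone subsequence problem. For \emph{almost-planar} drawings, where one edge takes part in every crossing, they gave a quadratic-time algorithm.

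If the vertices to be moved are specified in advance, untangling becomes the problem of extending a partial drawing. Patrignani~\cite{Patrignani} proved this \NP-hard, and its exact complexity is problem CG-Open7 in the compendium~\cite{Compendium}. The work closest to ours is by Lubiw, Miltzow and Mondal~\cite{LMM}, who proved that drawing a graph inside a \emph{closed} polygonal region is \ER-complete. There, edges may touch the boundary of the region, and this is used to confine vertices to line segments. No such equality can be enforced in untangling, since a planar drawing stays planar under small perturbations. Erickson~\cite{Erickson} proved \ER-completeness for a different problem on polygons, in which prescribed crossings must be preserved. Hardness of approximation with respect to \ER{} has recently been established for constraint satisfaction problems~\cite{Stade,Dorfer}; we do not use those results.

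\paragraph*{Preliminaries and Problem Definition.}
A \emph{drawing} $\delta_G$ of a graph $G$ maps the vertices to distinct points of the plane and the edges to the segments between them. It is \emph{planar} if no edge contains a vertex other than its endpoints and no two edges meet except in a common endpoint. An \emph{untangling} of $\delta_G$ is a planar drawing of $G$, and it \emph{moves} the vertices on which it differs from $\delta_G$. The \emph{shifting number} $\shift(\delta_G)$ is the number of vertices moved by a \emph{minimum} untangling.

\begin{problem}[\untangling]
Given a drawing $\delta_G$ of a planar graph $G$ with rational coordinates and an integer $K$, decide whether $\shift(\delta_G)\le K$.
\end{problem}

The class \ER{} consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. It satisfies $\NP\subseteq\ER\subseteq\mathsf{PSPACE}$; see~\cite{Compendium}. A \emph{sign pattern} $\chi$ assigns a sign $+$ or $-$ to every triple of indices in $\{1,\dots,k\}$, where we may assume $k\ge4$. It is \emph{realizable} if there are $k$ points in the plane such that every triple, taken in increasing order of indices, has the prescribed orientation. We use the following two results.

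\begin{theorem}[Mn\"ev~\cite{Mnev}, Shor~\cite{Shor}]\label{thm:mnev}
Deciding whether a sign pattern is realizable is \ER-complete.
\end{theorem}

\begin{theorem}[Chan et al.~{\cite[Theorem~1]{Chan}}]\label{thm:chan}
Let $H$ be a subgraph of a planar graph $G$, and fix a planar straight-line drawing of $H$. Every planar embedding of $G$ that extends the embedding of this drawing is realized by a planar polyline drawing that extends the drawing of $H$ and has at most $72|V(H)|$ bends per edge.
\end{theorem}

We often choose a positive rational number small enough to meet polynomially many conditions. Each condition will be a formula of constant size, with rational coefficients of polynomial length, that holds for all sufficiently small values. A number with polynomially many bits then suffices, and we do not repeat this remark.

\paragraph*{Contributions.}
In Section~\ref{sec:polygons} we prove that \untangling{} is \ER-complete for cycles and for paths. As consequences, minimum untanglings of polygons may need exponentially long coordinates, and extending a partial drawing is \ER-complete already for a cycle. In Section~\ref{sec:single} we prove that an $n^{1-\varepsilon}$-approximation is \ER-hard for forests drawn with one crossing.

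Our reduction uses only strict inequalities, and it never copies a value exactly. It takes several ideas from earlier work. Edges that rest on pivots, and planar systems with a convex and a concave constraint, appear in~\cite{LMM}. Our crossing gadget is a one-sided version of those in~\cite{Dobbins,LMM}. Computing squares from reciprocals follows~\cite{AAM}. Exhausting the budget by disjoint obstructions, and creating a gap by replication, follow~\cite{Goaoc}.

\section{Complexity of Untangling Polygons}\label{sec:polygons}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
\untangling{} is \ER-complete, even if $G$ is a cycle, and even if $G$ is a path.
\end{theorem}

The reduction passes through an intermediate problem about segments that touch each other and have to be pulled apart. A \emph{lever system} consists of the following objects, all with rational coordinates.
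\begin{itemize}
\item The \emph{rods} are non-vertical closed segments. Two rods are disjoint or share a single point, which is an end of one of them (the \emph{ending} rod) and an interior point of the other (the \emph{passing} rod). Such a point is a \emph{contact}. No point lies on three rods.
\item Every end of a rod has a \emph{rail}, which is a line through that end containing no rod through that point. Rails are vertical unless stated otherwise.
\item A \emph{peg} is an interior point of a rod, other than a contact. It is either a \emph{floor peg} or a \emph{ceiling peg}.
\end{itemize}
A \emph{displacement} assigns an affine function $d_R$ to every rod $R$. The \emph{displaced line} of $R$ is obtained by adding $d_R$ to the affine function whose graph contains $R$. The \emph{size} of the displacement is the largest value of $|d_R(x)|$, over all rods $R$ and all abscissae $x$ of points of $R$. A displacement is \emph{feasible} if it meets the following conditions.
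\begin{description}
\item[Peg condition.] For a peg on $R$ with abscissa $x$, we have $d_R(x)>0$ if it is a floor peg and $d_R(x)<0$ if it is a ceiling peg.
\item[Contact condition.] If $R$ ends on $R'$ from above (below), then the displaced line of $R$ meets the rail of this end in a single point, which lies strictly above (below) the displaced line of $R'$.
\end{description}

\begin{theorem}\label{thm:levers}
Given a sign pattern $\chi$, one can compute in polynomial time a lever system with a distinguished peg $P^*$ such that the following hold.
\begin{enumerate}[(i)]
\item If $\chi$ is realizable, then there are feasible displacements of arbitrarily small size.
\item If there is a feasible displacement of size at most $1/100$, then $\chi$ is realizable. Each coordinate of a realization is obtained from the displacement by $O(1)$ arithmetic operations.
\item Given a rational $\gamma>0$, one can compute in polynomial time a rational displacement of size at most $\gamma$ that meets all conditions except that of $P^*$, where the opposite strict inequality holds.
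\end{enumerate}
\end{theorem}

Property (iii) is needed only in Section~\ref{sec:single}.

\subsection{Planar Networks of Strict Inequalities}

A \emph{network} is a finite system of constraints of three kinds:
\begin{align*}
\text{\emph{sum}:}&\quad p+q+r>0,\\
\text{\emph{fork}:}&\quad p+q>0\ \text{ and }\ p+r>0,\\
\text{\emph{curve} of sign $\pm$:}&\quad p+q\pm pq>0.
\end{align*}
Each \emph{argument} $p,q,r$ has the form $z$, $z/2$ or $-z$ for a variable $z$. Every variable is used by exactly two arguments, in different constraints, once with a positive and once with a negative coefficient. The \emph{graph} of the network has the constraints as vertices and the variables as edges, and the network is \emph{planar} if this graph is. The \emph{size} of a solution is the largest absolute value of a variable. To \emph{cut} a variable is to replace it by two independent variables, one for each of its uses. Note that, within $(-1,1)$, increasing an argument preserves a constraint.

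\begin{lemma}\label{lem:network}
Given $\chi$, one can compute in polynomial time a planar network with a distinguished variable $w_0$ such that the following hold.
\begin{enumerate}[(i)]
\item If $\chi$ is realizable, then the network has solutions of arbitrarily small size.
\item In every solution of size at most $1/20$, the values of certain $2k$ variables are the coordinates of a realization of $\chi$.
\item Given a rational $\gamma>0$, one can compute in polynomial time a rational solution of size at most $\gamma$ of the network in which $w_0$ is cut.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Terms.} Let $w_1,\dots,w_{2k}$ stand for the coordinates of the points, and let $w_0$ be one more unknown. The functions $f_\pm(z)=z/(1\pm z)$ are increasing on $(-1,1)$. Since $f_\mp(z)+f_\mp(-z)=\pm2z^2/(1-z^2)$, we have
\begin{equation}\label{eq:square}
\pm z^2=f_\pm\Bigl(\frac{f_\mp(z)+f_\mp(-z)}{2}\Bigr)\qquad\text{for }|z|\le 1/5 .
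\end{equation}
A \emph{term} is a \emph{literal} $w_i$ or $-w_i$, or has the form $T'+T''$, $(T'+T'')/2$ or $f_\pm(T')$ for terms $T',T''$. The orientation of a triple of points is the sign of an expression $ab-cd$, where each of $a,b,c,d$ is a difference of two coordinates, and
\[4(ab-cd)=(a+b)^2-(a-b)^2-(c+d)^2+(c-d)^2 .\]
Suppose that $|w_i|\le1/20$ for all $i$. Then a triple has its prescribed orientation if and only if
\begin{equation}\label{eq:triple}
T_1+T_2+T_3>0 .
\end{equation}
Here each of $T_1,T_2$ is a sum of two signed squares, written as a term of constant size by~\eqref{eq:square}, and $T_3=w_0+(-w_0)$. All subterms take values in $(-1,1)$.

\emph{Constraints.} For every occurrence of a subterm $T$ in the inequalities~\eqref{eq:triple} we introduce a variable $z_T$, which is meant to be a lower bound on $T$.
\begin{itemize}
\item For $T=\alpha T'+\alpha T''$ with $\alpha\in\{1,1/2\}$, we add the sum $\alpha z_{T'}+\alpha z_{T''}-z_T>0$.
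\item For $T=f_\pm(T')$, we add the curve of sign $\pm$ with $p=z_{T'}$ and $q=-z_T$. For $|p|<1$ it says that $z_T<f_\pm(z_{T'})$.
\item For every inequality~\eqref{eq:triple}, we add the sum $z_{T_1}+z_{T_2}+z_{T_3}>0$.
\item Every literal occurs at least twice. For each literal we take a binary tree whose root is the literal, whose leaves are the variables of its occurrences, and whose other nodes are new variables. For a node $y$ with children $y',y''$ we add the fork with $(p,q,r)=(y,-y',-y'')$, which says that $y',y''<y$.
\end{itemize}
Every variable, including each $w_i$, is used once with each sign, so this is a network.

In a solution of size at most $1/20$, induction and the monotonicity of $f_\pm$ give $z_T<T(w)$ for all $T$. Hence all inequalities~\eqref{eq:triple} hold, which proves (ii).

Conversely, suppose that the literals have small values satisfying~\eqref{eq:triple}. Give each non-root node of a binary tree the value of its parent minus $\eta$. For every other subterm $T$, let $z_T$ be the upper bound imposed by its defining constraint, minus $\eta$. As $\eta\to0$ we have $z_T\to T(w)$, so we get a solution for small $\eta>0$. For (i), apply this to a realization scaled by a small factor, with $w_0=0$. For (iii), set all coordinates to $0$ and give both literals $w_0$ and $-w_0$ the same small positive value, which is possible once $w_0$ is cut. The terms have constant depth, so all values have polynomial length.

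\emph{Crossings.} Draw the graph of the network with polynomially many crossings, each between two edges and none on the edge $w_0$. Consider an edge $z$ with $m$ crossings, directed from its positive to its negative use. Replace it by variables $z_0,\dots,z_m$, one for each piece. At its $j$-th crossing we require $p+p'>0$, where $p=-z_{j-1}$ and $p'=z_j$. These requirements imply $z_0\le z_m$, so the value $z=z_0$ satisfies the two original constraints. Conversely, a solution extends by $z_j=z+j\eta$ for small $\eta>0$.

Thus every crossing has four arguments in the cyclic order $p,q,p',q'$, and it has to enforce $p+p'>0$ and $q+q'>0$. We replace it by three forks and three sums on seven new variables:
\begin{align*}
F_1&:\ u<p,\ u<u', & F_2&:\ v<q,\ v<v', & F_3&:\ h>h',\ h>h'',\\
S_1&:\ u+v-h>0, & S_2&:\ p'+h'-v'>0, & S_3&:\ q'+h''-u'>0 .
\end{align*}
Each new variable is used once with each sign. The graph of the gadget is the cycle $F_1S_1F_2S_2F_3S_3$ with the chord $S_1F_3$. The arguments $p,q,p',q'$ belong to $F_1,F_2,S_2,S_3$, which appear on the cycle in this order. So the new network is planar.

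The six constraints imply $p'>v'-h'>v-h>-u>-p$, and in the same way $q'>-q$. Conversely, if $p+p'$ and $q+q'$ both exceed $4\eta'>0$, then they are satisfied by
\[u=p-\eta',\quad u'=p,\quad v=q-\eta',\quad v'=q,\quad h=p+q-3\eta',\quad h'=h''=p+q-4\eta' .\]
Hence (i)--(iii) are preserved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:levers}}

We realize the network of Lemma~\ref{lem:network} by one gadget for each constraint and one wire for each variable. At a contact, the ending rod is the \emph{upper} rod if it ends from above and the \emph{lower} rod otherwise; the passing rod has the other role. Suppose that the contact has abscissa $x$ and a vertical rail. The \emph{push} of the lower rod $R$ is $d_R(x)$, and the push of the upper rod $R'$ is $-d_{R'}(x)$. The contact condition then says that the two pushes have a negative sum.

\paragraph*{Gadgets.}
A gadget has one \emph{port} for each argument. This is a point of a rod where a wire will end, from above for a \emph{top} port and from below for a \emph{bottom} port. The push at a port of $R$ is thus $d_R(x)$ or $-d_R(x)$, respectively. Each port has a \emph{weight}. We list the ports in the order $p,q,r$.
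\begin{description}
\item[Sum.] One rod from $(-2,0)$ to $(2,0)$. It has top ports at $x=-1$ and $x=1$ and a bottom port at $x=0$, with weights $1,1,2$.
\item[Fork.] One rod from $(-2,0)$ to $(3,0)$ with a floor peg at $x=0$. It has top ports at $x=-1,1,2$, with weights $1,1,1/2$.
\item[Curve.] Let $\kappa=-1/3$ for the sign $+$, and $\kappa=1$ for the sign $-$. A rod $R$ from $(-3,3)$ to $(0,0)$ ends on a rod $R'$ from $(-1,0)$ to $(3,0)$, and the rail of this contact is the line $x=\kappa y$. The rod $R$ has a ceiling peg at $x=-1$ and a bottom port of weight $1$ at $x=-2$. The rod $R'$ has a floor peg at $x=1$ and a top port of weight $1+\kappa$ at $x=2$.
\end{description}
Given values of the arguments, a displacement of the gadget \emph{respects} them if it is feasible and, at every port, weight times push is less than the argument.

\begin{lemma}\label{lem:gadgets}
Let the arguments have absolute value at most $\mu\le1/20$. If a displacement of size at most $1/100$ respects them, then the constraint holds. If the constraint holds, then a displacement of size $O(\mu)$ respects them.
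\end{lemma}

\begin{proof}
For a sum, the weighted pushes $d(-1)$, $d(1)$ and $-2d(0)$ can be any three numbers that add up to zero. This gives both statements.

For a fork, write $d(x)=h+mx$. The conditions are $h>0$, $h-m<p$, $h+m<q$ and $h/2+m<r$. They imply $-p<m<\min\{q,r\}$. Conversely, any such $m$ satisfies them together with a small $h>0$.

For a curve, let $\bar q=q/(1+\kappa)$. The conditions $d_R(-1)<0$ and $d_R(-2)>-p$ imply $d_R(x)<p(x+1)$ for $x\ge-1$. Likewise, $d_{R'}(1)>0$ and $d_{R'}(2)<\bar q$ imply $d_{R'}(x)>\bar q(x-1)$ for $x\le1$. The displaced line of $R$ meets the rail in a point $(\kappa y,y)$ with $|\kappa y|<1$, and this point lies above the displaced line of $R'$. Hence
\[\bar q(\kappa y-1)<y<-\kappa y+p(\kappa y+1),\qquad\text{that is,}\qquad \frac{-\bar q}{1-\kappa\bar q}<y<\frac{p}{1+\kappa-\kappa p} .\]
Both denominators are positive. So the lower bound on $y$ is less than the upper bound if and only if
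\[0<p(1-\kappa\bar q)+\bar q(1+\kappa-\kappa p)=p+q-\frac{2\kappa}{1+\kappa}\,pq=p+q\pm pq .\]
Conversely, if this inequality holds, then the functions $p(x+1)$ and $\bar q(x-1)$ satisfy the contact condition. For small $\eta>0$, the functions $d_R(x)=p(x+1)-\eta(2x+3)$ and $d_{R'}(x)=\bar q(x-1)+\eta(3-2x)$ therefore respect the arguments.
\end{proof}

\paragraph*{Layout.}
Take a planar straight-line grid drawing of the graph of the network~\cite{FPP}, after subdividing parallel edges. Magnify it so that the disks of radius $10$ around the constraints are disjoint and meet only incident edges. Put a translate of the appropriate gadget at the center of each disk, and reroute the incident edges inside the disk so that they reach their ports from the required sides. This can be done without crossings and with $O(1)$ bends: in sums and forks the arguments $q$ and $r$ are interchangeable, so either cyclic order of the edges can be served. After a small perturbation of the bends, every variable is drawn as a polygonal arc with no vertical segment and no two consecutive collinear segments.

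\paragraph*{Wires.}
We turn each bend of an arc into a contact by slightly prolonging one of its two segments. There are two types of bends.
\begin{itemize}
\item At a \emph{turn}, both segments lie on the same side of the vertical line through the bend. The same segment becomes the upper rod, whichever one we prolong.
\item At a \emph{monotone} bend, they lie on different sides. If we prolong the left segment, then it becomes the upper rod exactly if it has the larger slope. If we prolong the right segment, then the left one becomes the upper rod exactly if it has the smaller slope. So we can choose the roles freely.
\end{itemize}
We want every rod of the wire to have the same role at both of its contacts. To this end, first assign a role to both ends of every segment. The roles are forced at ports and turns, and at each monotone bend we choose two opposite roles arbitrarily. Now replace every segment by a nearby $x$-monotone path, with three segments if its two roles agree and with two if they differ, again avoiding consecutive collinear segments. This keeps the forced roles, and all new bends are monotone. We can therefore prolong segments so that the resulting rods $S_1,\dots,S_m$ are alternately upper rods at both contacts and lower rods at both contacts.

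Every upper rod $S_j$ gets a ceiling peg, and every lower rod gets a floor peg. For $j<m$ the peg lies midway between the two contacts. On $S_m$ it has abscissa $\theta x'+(1-\theta)x''$, where $x'$ and $x''$ are the abscissae of the first and the second contact, and $\theta\in(0,1)$ is chosen below. The peg $P^*$ is the last peg on the wire of $w_0$.

Let $\pi$ and $\pi'$ be the pushes of the gadgets at the two ends of the wire. Let $\alpha_j$ and $\beta_j$ be the pushes of $S_j$ at its first and second contact. These two numbers are arbitrary and determine $d_{S_j}$. The conditions along the wire are
\begin{gather*}
\pi+\alpha_1<0,\qquad \alpha_j+\beta_j>0\ \text{ and }\ \beta_j+\alpha_{j+1}<0\quad(j<m),\\
\theta\alpha_m+(1-\theta)\beta_m>0,\qquad \beta_m+\pi'<0 .
\end{gather*}
They imply $\alpha_j<-\pi$ for all $j$, and hence
\begin{equation}\label{eq:wire}
\theta\pi+(1-\theta)\pi'<0 .
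\end{equation}
Conversely, if~\eqref{eq:wire} holds, then for small $\eta>0$ they are satisfied by
\begin{equation}\label{eq:wiresol}
\alpha_j=-\pi-(2j-1)\eta\quad(j\le m),\qquad \beta_j=\pi+2j\eta\quad(j<m),\qquad \beta_m=-\pi'-\eta .
\end{equation}

Let the wire belong to the variable $z$. Direct it from the port of the argument $\lambda z$, where $\lambda\in\{1,1/2\}$, to the port of the argument $-z$. Let $\omega$ and $\omega'$ be the weights of these ports, and choose $\theta$ with $\theta/(1-\theta)=\omega/(\lambda\omega')$. Then~\eqref{eq:wire} says that $\omega\pi/\lambda<-\omega'\pi'$. Equivalently, there is a value of $z$ with $\omega\pi<\lambda z$ and $\omega'\pi'<-z$.

\paragraph*{Correctness.}
For (i), take a small solution of the network. Displace the gadgets by Lemma~\ref{lem:gadgets} and the wires by~\eqref{eq:wiresol}. The size of this displacement tends to zero with the size of the solution.

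For (ii), give each variable the midpoint of the interval $(\omega\pi/\lambda,-\omega'\pi')$ of its wire. Weights are at most $2$, so these values have absolute value at most $1/25$. They satisfy all constraints by Lemma~\ref{lem:gadgets}, and Lemma~\ref{lem:network}(ii) applies.

For (iii), proceed as for (i), starting from Lemma~\ref{lem:network}(iii). On the wire of $w_0$, use~\eqref{eq:wiresol} for $j<m$ only, and set $\alpha_m=\beta_m=-|\pi|-|\pi'|-2m\eta$. Both contacts of $S_m$ are then satisfied, and the condition of $P^*$ is strictly violated. Every value is obtained by $O(1)$ arithmetic operations, so it has polynomial length. This proves Theorem~\ref{thm:levers}.\qed

\subsection{From Rods to Edges}

Each rod will be represented by an edge whose endpoints are confined to small neighborhoods of the ends of the rod. We describe these neighborhoods in local affine coordinates $(s,t)$.

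At a peg, the origin is the peg and the $s$-axis contains its rod. The $t$-axis is vertical, and it points up for a floor peg and down for a ceiling peg. If the displaced line is $t=g(s)$, then the peg condition reads $g(0)>0$.

At an end of a rod $R$, the origin is this end, $R$ lies on the negative $s$-axis, and the $t$-axis is the rail. If the end is a contact, we scale and orient the $t$-axis so that the passing rod lies on the line $t=s$. Then $R$ is on the side $t>s$.

The \emph{box} of a peg or an end is the set $|s|,|t|\le10$. We first shrink the coordinate systems of the pegs until their boxes are disjoint, contain no end, and meet only their own rods. Then we shrink the coordinate systems of all ends by a common factor $\rho$.

A \emph{placement} assigns to each rod $R$ a segment $\tilde R$ with one endpoint in each of the two boxes of the ends of $R$. As $\rho\to0$, the segment $\tilde R$ tends to $R$. So we can choose $\rho$ such that all boxes are disjoint and every placement has the following properties.
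\begin{enumerate}[(P1)]
\item The segment $\tilde R$ meets only boxes of points of $R$, and disjoint rods have disjoint segments.
\item The lines of the segments form a displacement of size at most $1/100$. In the box of a peg on $R$, the segment $\tilde R$ runs from $s=-10$ to $s=10$ within $|t|<1/10$.
\item In the coordinates of either end of $R$, the far endpoint of $\tilde R$ has $s<-10$.
\item If $R$ ends on $R'$ from above (below), then the far endpoint of $\tilde R$ lies above (below) the line of $\tilde R'$. The lines of $\tilde R$ and $\tilde R'$ meet in a single point, which lies on $\tilde R'$.
\end{enumerate}
A placement is \emph{valid} if its segments are pairwise disjoint and every endpoint has $s>0$ in its box. A valid placement is \emph{tight} if the following hold in the box of every end of every rod $R$. The endpoint of $\tilde R$ has $s<1/100$, and $\tilde R$ stays within $|t|<1/100$. If there is a passing rod $R'$, then the line of $\tilde R'$ stays within $|t-s|<1/100$, and $\tilde R$ lies strictly on the side of this line that contains the point $(0,1)$.

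\begin{lemma}\label{lem:placement}
The displacement of a valid placement meets all contact conditions. Conversely, there is a rational $\gamma_0>0$ of polynomial length such that every displacement of size at most $\gamma_0$ that meets all contact conditions belongs to a tight placement. If the displacement is rational, then this placement can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $R$ end on $R'$, say from above. In a valid placement, $\tilde R$ avoids $\tilde R'$. By (P4) it then avoids the whole line of $\tilde R'$ and lies above it. By (P3) the endpoints of $\tilde R$ lie on different sides of the rail. So the point where its line meets the rail belongs to $\tilde R$, and the contact condition holds.

For the converse, put every endpoint on its displaced line at $s=\eta$. Contact conditions are strict, so for small $\eta>0$ the endpoint at a contact is still on the correct side of the passing line. By (P4) so is the whole segment. Together with (P1), this shows that the placement is valid. It is tight if $\gamma_0$ and $\eta$ are small enough.
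\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Membership in \ER{} is straightforward. We use variables for the new coordinates and a $0/1$ variable for each vertex that says whether it may move, and we express planarity by orientation tests. For hardness we reduce from Theorem~\ref{thm:mnev}, using the lever system of Theorem~\ref{thm:levers}. We first encode it by disjoint paths, and then join the paths into a polygon.

\paragraph*{Construction of the paths.}
We build a graph $F$ whose vertices are either \emph{free} or have a \emph{prescribed} position.
\begin{itemize}
\item For every rod there is an edge $uv$ between two free vertices, one for each end.
\item In the box of the end of $u$ there is a prescribed path, the \emph{hook}, through
\[a=(0,6),\quad(0,4),\quad(-2,7),\quad(2,7),\quad(1,4).\]
There are also the edge $au$ and a prescribed edge, the \emph{cap}, from $(0,-1)$ to $(4,-1)$. The same is done for $v$.
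\item In the box of every peg there is a prescribed edge from $(0,0)$ to $(0,-1)$.
\end{itemize}
Every component of $F$ is a path.

\begin{lemma}\label{lem:forest}
The graph $F$ has a planar drawing with the prescribed positions if and only if $\chi$ is realizable.
\end{lemma}

\begin{proof}
Consider such a drawing, and a free vertex $u$ with its hook. Let $Q$ be the trapezoid with corners $(0,4)$, $(-2,7)$, $(2,7)$ and $(1,4)$. It contains $a$ in its interior, and the hook covers its boundary except for the open bottom side. Either $u$ lies in the interior of $Q$, or the edge $au$ leaves $Q$ through the bottom side. In the second case the ray from $a$ through $u$ hits the cap at a point with $0<s<7/2$, so $u$ lies before the cap and has $s>0$. In both cases $u$ lies in its box. Hence the edges between free vertices form a placement.

Suppose that $u$ has $s\le0$. Then $u$ lies in the interior of $Q$. By (P3), the edge $uv$ lies in the half-plane $s\le0$ and leaves $Q$. But all boundary points of $Q$ in this half-plane belong to the hook, a contradiction. So the placement is valid, and its displacement meets all contact conditions by Lemma~\ref{lem:placement}. In the box of a peg, the edge $uv$ crosses $s=0$ at a point with $|t|<1/10$ and avoids the prescribed edge. So the peg conditions hold too. By (P2) and Theorem~\ref{thm:levers}(ii), $\chi$ is realizable.

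Conversely, let $\chi$ be realizable. Take a feasible displacement of size at most $\gamma_0$, and draw the free vertices as the endpoints of a tight placement. The segments are disjoint, and they avoid the edges at the pegs by the peg conditions. It remains to look into the box of an end. The ending segment lies in $|t|<1/100$ and the passing segment in $|t-s|<1/100$, so both avoid the hook and the cap. The edge $au$ lies in $0<s<1/100$ except for $a$, and in $-1<t\le6$. So it avoids the cap, and it meets the hook only in $a$. It meets $uv$ only in $u$. Finally, it avoids the passing segment, because $a$ and $u$ lie on the same side of its line.
\end{proof}

\paragraph*{Construction of the polygon.}
Let $F$ have $N$ vertices, of which $N_0$ are free, and let $F_1,\dots,F_\ell$ be its components. Set
\[L=72(N+5),\qquad K=N_0+(\ell+1)L,\qquad D=2K+4 .\]
We construct a prescribed path $W$ that contains $K$ zigzag corridors. We describe it in coordinates that are translated far away from the lever system and its boxes.

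Let $\zeta(j)=0$ for even $j$ and $\zeta(j)=2$ for odd $j$. For $i=1,\dots,K$, the path $W_i$ visits the points $(j,4i+\zeta(j))$ for $j=D,\dots,0$, and then the points $(j,4i+\zeta(j)+1)$ for $j=0,\dots,D$. The \emph{corridor} $C_i$ is the open region bounded by $W_i$ and the segment from $(D,4i)$ to $(D,4i+1)$. We obtain $W$ by joining the last vertex of $W_i$ to the first vertex of $W_{i+1}$ for all $i<K$. This is a simple path from $c=(D,4)$ to $c'=(D,4K+1)$, and it lies in the rectangle $B=[0,D]\times[4,4K+3]$.

The cycle $G$ traverses $F_1,\dots,F_\ell,W$ in this order, each in an arbitrary direction. Cyclically consecutive paths are joined by a \emph{connector}, a path with $L$ new free vertices in its interior. Thus $G$ has exactly $K$ free vertices $z_1,\dots,z_K$. The drawing $\delta_G$ puts every prescribed vertex at its position and puts $z_i$ at the point $(1/2,\,4i+3/2)\in C_i$. The instance $(\delta_G,K)$ can be computed in polynomial time.

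\begin{lemma}\label{lem:polygon}
We have $\shift(\delta_G)\le K$ if and only if $\chi$ is realizable. Every untangling with at most $K$ moves moves exactly $K$ vertices and keeps all prescribed vertices of $F$ in place.
\end{lemma}

\begin{proof}
Let $\chi$ be realizable, and draw $F$ as in Lemma~\ref{lem:forest}. Add the boundary of $B$ as a $5$-cycle, whose vertices are the four corners and $c'$. Call the resulting plane graph $H$. Now add the $\ell+1$ connectors one by one, each as a single curved edge outside $B$. Until the last one is added, the boundary of $B$ is the only cycle. So the outer face is incident to all vertices, and the next curve can be drawn without crossings. By Theorem~\ref{thm:chan}, the connectors can be redrawn outside $B$ with at most $72(N+5)=L$ bends each. We place their free vertices at the bends and, if some remain, along the segments. Replacing the boundary of $B$ by $W$ gives a planar drawing of $G$ in which only free vertices have moved.

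Now consider any untangling with at most $K$ moves.

\begin{claim}
For every $i$, some vertex of $V(W_i)\cup\{z_i\}$ is moved.
\end{claim}

Suppose not, and walk along $G$ from $z_i$. One of the next $K+1$ vertices is not moved, and it lies outside $C_i$. So the walk reaches the boundary of $C_i$ within $K+1$ edges. By planarity, it can first meet the path $W_i$ only in an end vertex of $W_i$. Hence the first boundary point it reaches has $x=D$. Before that, the walk crosses each of the lines $x=1,\dots,D-1$ inside $C_i$. The corridor meets the line $x=j$ at heights in $(4i,4i+1)$ for even $j$, and in $(4i+2,4i+3)$ for odd $j$. No segment passes through three consecutive such windows. So the walk needs at least $(D-1)/2>K+1$ edges, a contradiction. This proves the claim.

The $K$ sets in the claim are disjoint. Therefore exactly $K$ vertices move, and none of them is a prescribed vertex of $F$. By Lemma~\ref{lem:forest}, $\chi$ is realizable.
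\end{proof}

This proves Theorem~\ref{thm:main} for cycles. For paths, delete one edge of a connector. The proof is unchanged if the walk from $z_i$ is taken in the direction of $W$, which has more than $K+1$ vertices.\qed

\medskip
The construction has two further consequences. For the first, prescribe the positions of all vertices of $G$ except $z_1,\dots,z_K$.

\begin{corollary}
Given a cycle and positions for some of its vertices, it is \ER-complete to decide whether the other vertices can be placed so that the cycle becomes a simple polygon.
\end{corollary}

Since planarity is an open condition, a minimum untangling with rational coordinates always exists. It may, however, be too long to write down.

\begin{corollary}
For infinitely many $n$ there is a drawing of the $n$-cycle, with coordinates of $n^{O(1)}$ bits, such that every minimum untangling with rational coordinates needs $2^{n^{\Omega(1)}}$ bits.
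\end{corollary}

\begin{proof}
Goodman, Pollack and Sturmfels~\cite{GPS} constructed realizable sign patterns on $k$ points for which every realization with integer coordinates needs $2^{\Omega(k)}$ bits. Apply the reduction to such a pattern, so that $n=k^{O(1)}$. By Lemma~\ref{lem:polygon}, a minimum untangling contains a drawing of $F$ with the prescribed positions. If it has $b$ bits, then the proof of Lemma~\ref{lem:forest} and Theorem~\ref{thm:levers}(ii) yield a rational realization with $(b+k)^{O(1)}$ bits. Clearing denominators gives an integer realization with $(b+k)^{O(1)}$ bits. Hence $b=2^{\Omega(k)}$.
\end{proof}

\section{Untangling Drawings with a Single Crossing}\label{sec:single}

The polygons above may have many crossings, and they leave no slack in the number of moves. For forests, neither feature is needed.

\begin{theorem}\label{thm:approx}
For every fixed $\varepsilon>0$, it is \ER-hard to distinguish between $\shift(\delta_G)\le K$ and $\shift(\delta_G)>n^{1-\varepsilon}K$, even if $G$ is an $n$-vertex forest and $\delta_G$ is planar except for one crossing of two edges.
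\end{theorem}

Such a drawing is almost-planar in the sense of~\cite{Bhore}, and it arises by inserting a single edge into a planar drawing. To prove the theorem, we replace the hooks by a gadget that survives $M$ moves, for a large integer $M$.

Let $u$ be a vertex, $h$ an open half-plane, and $I$ a segment on the boundary line of $h$. A \emph{pocket} is a path $a\,a_1a_2a_3$ drawn as follows. The segment $a_1a_3$ is contained in $I$ and has midpoint $a$. The vertex $a_2$ lies outside the closure of $h$, as close to $a$ as we wish. A \emph{fence} for $u$ and $h$ along $I$ consists of $M+2$ pockets whose triangles $a_1a_2a_3$ are pairwise disjoint, together with the edge $ua$ for each pocket.

\begin{lemma}\label{lem:fence}
If $u\in h$, then the fence has no crossings. Conversely, $u\in h$ in every planar drawing in which at most $M$ vertices of the pockets are moved.
\end{lemma}

\begin{proof}
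If $u\in h$, then the edges $ua$ lie in $h$ except for their distinct endpoints $a$, while the pockets avoid $h$. For the converse, two of the pockets are unchanged. Suppose that $u\notin h$. Then the edge $au$ of such a pocket lies in the complement of $h$. Within this closed half-plane, the edges $a_1a_2$ and $a_2a_3$ separate the triangle from the rest. So $u$ lies in both triangles, but these are disjoint.
\end{proof}

\paragraph*{Construction.}
Take the lever system of Theorem~\ref{thm:levers} with its boxes. Compute the displacement $d^*$ of Theorem~\ref{thm:levers}(iii) for $\gamma=\gamma_0$, and a tight placement for it by Lemma~\ref{lem:placement}.

For every rod, $G$ has an edge $uv$, which $\delta_G$ draws according to this placement. In the box of its end, the vertex $u$ gets three fences:
\begin{itemize}
\item for $s>0$, along the segment from $(0,1)$ to $(0,2)$;
\item for $t<3$, along the segment from $(1/2,3)$ to $(1,3)$;
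\item for $t>2s-1$, along the segment from $(5/4,3/2)$ to $(3/2,2)$.
\end{itemize}
The same is done for $v$. The three half-planes intersect in the open triangle $U$ with corners $(0,-1)$, $(2,3)$ and $(0,3)$, and the three segments lie on its sides. We keep the pockets so close to these segments that they lie in $\{t>1/2,\ t-s>1/5\}$.

For every peg, $G$ has an edge $pp'$ in its box. The vertex $p'$ is drawn at $(0,-3)$. It gets three fences that confine it to the triangle $U'$ with corners $(0,-2)$, $(-1,-4)$ and $(1,-4)$, along the middle thirds of the sides of $U'$. The vertex $p$ is drawn at $(0,\tau)$ for a small $\tau>0$, and it gets two fences:
\begin{itemize}
\item for $t>s$, along the segment from $(-2\tau,-2\tau)$ to $(-\tau,-\tau)$;
\item for $t>-s$, along the segment from $(\tau,-\tau)$ to $(2\tau,-2\tau)$.
\end{itemize}
Their pockets stay within $\tau/10$ of these segments. Let $t=g(s)$ be the line displaced by $d^*$ in the box of the peg. We choose $\tau<1/10$ so small that $g(0)>\tau$ at every peg other than $P^*$, and that $g(s)<-3\tau$ for $|s|\le3\tau$ at $P^*$.

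The graph $G$ is a forest. Let $K$ be twice the number of rods plus the number of pegs. There are at most $5K$ fences, so $n\le 2K+20K(M+2)\le30KM$ for $M\ge5$. We set $M=(30K^2)^{\lceil1/\varepsilon\rceil}$, where we may assume $\varepsilon<1$. Then $M\ge n^{1-\varepsilon}K$, and the construction takes polynomial time. Theorem~\ref{thm:approx} now follows from Theorem~\ref{thm:mnev} and the next two lemmas.

\begin{lemma}
The drawing $\delta_G$ has exactly one crossing. If $\chi$ is realizable, then $\shift(\delta_G)\le K$.
\end{lemma}

\begin{proof}
Let the edges $uv$ be drawn as any tight placement. They are disjoint, so crossings can occur only inside boxes.

In the box of an end, $u$ lies in $U$. The edges from $u$ to its pockets run through $U$ to distinct points of its boundary, and the pockets lie outside $U$. The edge $uv$ avoids the pockets and meets the other edges at $u$ only in $u$. The vertex $u$ and all its pockets lie strictly on the same side of the passing line. So this box contains no crossing.

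In the box of a peg, let $p=(0,\eta)$ with $0<\eta\le\tau$. The two fences of $p$ lie on different sides of the line $s=0$, which contains $pp'$. The fences of $p'$ lie in $t<-1$ and meet $pp'$ only in $p'$. Let $t=g(s)$ be the line of the edge $uv$ that passes through the box. By (P2) it lies above the fences of $p'$ and has slope less than $1/100$ in absolute value. If $g(0)>\eta$, then it also lies above $p$ and above the pockets of $p$, which satisfy $t<-|s|/2$. In this case the box contains no crossing.

In $\delta_G$ this applies to every peg except $P^*$. At $P^*$ the edge $uv$ passes below the fences of $p$, and so it crosses $pp'$ and nothing else.

If $\chi$ is realizable, take a feasible displacement of size at most $\gamma_0$. Move the vertices $u,v$ to a tight placement for it, and move every vertex $p$ to a point $(0,\eta)$ with $0<\eta<\min\{\tau,g(0)\}$. This moves at most $K$ vertices and leaves no crossing.
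\end{proof}

\begin{lemma}
If $\shift(\delta_G)\le M$, then $\chi$ is realizable.
\end{lemma}

\begin{proof}
Consider an untangling with at most $M$ moves. By Lemma~\ref{lem:fence}, every endpoint of an edge $uv$ lies in its triangle $U$. So these edges form a valid placement. Its displacement has size at most $1/100$ by (P2), and it meets all contact conditions by Lemma~\ref{lem:placement}.

Suppose that the condition of some peg fails, that is, $g(0)\le0$ in its box. By Lemma~\ref{lem:fence}, the vertex $p$ lies in the cone $t>|s|$, and hence above the line $t=g(s)$. The vertex $p'$ lies in $U'$, and hence below this line. Both $p$ and $-p'$ belong to the cone, so along the edge from $p'$ to $p$ the coordinate $t$ grows faster than $s$ changes. The edge therefore stays within $|s|\le6$ as long as $t\le1$. By (P2) it meets the edge $uv$, a contradiction.

Thus the displacement is feasible, and $\chi$ is realizable by Theorem~\ref{thm:levers}(ii).
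\end{proof}

\section{Conclusion and Outlook}

We showed that untangling is \ER-complete in its original setting of polygons, and that for forests the number of moves needed to remove a single crossing is \ER-hard to approximate within $n^{1-\varepsilon}$. Both proofs rest on lever systems, which involve only strict inequalities and may be useful for other drawing problems with open solution sets.

Several questions remain. (i) The vertices of our input drawings are not in convex position. Is the problem still \ER-hard for circular input drawings, if the moved vertices may leave the circle? (ii) Our fences need vertices of large degree. How well can the shifting number of a polygon be approximated, and is it hard to compute for polygons with one crossing? (iii) Our gap concerns the number of moved vertices. It gives no comparable bound for maximizing the number of fixed vertices, a question also raised in~\cite{GoaocGD}.

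\end{document}
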